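\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\title{Many non-special hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \C {\mathbb C}
\newcommand \E {\mathbb E}
\newcommand \F {\mathbb F}
\renewcommand \P {\mathbb P}
\newcommand \Q {\mathbb Q}
\newcommand \Z {\mathbb Z}
\newcommand \cO {\mathcal O}
\newcommand \cY {\mathcal Y}
\newcommand \cJ {\mathcal J}
\newcommand \cG {\mathcal G}
\newcommand \cA {\mathcal A}
\newcommand \cB {\mathcal B}
\newcommand \m {\mathfrak m}
\newcommand \rig {\textup{rig}}
\newcommand \dR {\textup{dR}}
\DeclareMathOperator \Pic {Pic}
\DeclareMathOperator \Ann {Ann}
\DeclareMathOperator \Fil {Fil}
\DeclareMathOperator \Res {Res}
\DeclareMathOperator \tr {tr}

\newtheorem {thm} {Theorem}
\newtheorem {prop} {Proposition} [section]
\newtheorem {lem} [prop] {Lemma}

\begin{document}

\begin{abstract}
Addington and Auel used reduction modulo 2 to write down Noether--Lefschetz general cubic fourfolds with small coefficients. We show that in large degree such examples are the rule, inside any smooth projective variety over $\Q$ of odd dimension at least 3. Start from any integral equation whose pure powers have unit coefficients at a suitable prime, and add small independent errors to the other coefficients. With probability tending to 1, the resulting hypersurface section is smooth and carries no new algebraic classes. The errors need not be equidistributed modulo any prime, and good reduction of the section is not assumed.
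\end{abstract}

\maketitle

\section{Introduction}

In \cite{aa}, Addington and Auel exhibited cubic fourfolds over $\Q$, with very small coefficients, that contain no surfaces beyond those homologous to complete intersections. The same question can be asked in any ambient space. Let $Y \subset \P^N_\Q$ be smooth, projective and geometrically connected, of dimension
\[ r = n+1 = 2m+1 \ge 3. \]
Call a smooth hypersurface section $X \subset Y$ \emph{special} if some algebraic cycle on $X_\C$ has a class in $H^n(X_\C,\Q)$ that is not restricted from $Y_\C$. For $n=2$, the Lefschetz theorems show that $X$ is non-special exactly when $\Pic(Y_\C) \to \Pic(X_\C)$ is an isomorphism.

The Noether--Lefschetz theorem says that a very general section of large degree is non-special, but it says nothing about any countable set of equations. Terasoma \cite{terasoma} obtained examples over $\Q$ from Hilbert's irreducibility theorem, fixing the degree and letting the coefficients grow. We keep the coefficients bounded and let the degree grow.

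\begin{thm} \label{thm1}
Let $n \ge 2$ be even, and fix a set of at least $2n+2$ consecutive integers. Form
\[ F = x_0^d + \dotsb + x_{n+1}^d + \textstyle\sum a_\alpha x^\alpha, \]
where the sum is over all other monomials of degree $d$ and the $a_\alpha$ are drawn uniformly and independently from that set. With probability tending to $1$ as $d \to \infty$, the hypersurface $F=0$ in $\P^{n+1}$ is smooth and non-special.
\end{thm}

\noindent Thus a surface of large degree whose coefficients $a_\alpha$ are rolled with a die is very likely to have geometric Picard number 1. This is a case of our main result, in which both the ambient variety and the starting equation are arbitrary.

\begin{thm} \label{thm2}
Let $p > n+1$ be a prime such that the closure $\cY \subset \P^N_{\Z_p}$ of $Y$ is smooth. Let $\mu$ be a probability measure on $\Z$ whose support contains integers $a,a',a''$ with
\[ a \equiv a' \pmod p, \qquad a \not\equiv a' \pmod{p^2}, \qquad a \not\equiv a'' \pmod p. \]
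Let $F_*$ be any integral form of degree $d$ in which the coefficients of $x_0^d,\dotsc,x_N^d$ are prime to $p$. Obtain $F$ by adding independent samples of $\mu$ to all the other coefficients. Then the probability that $X = Y \cap \{F=0\}$ is smooth and non-special tends to $1$ as $d \to \infty$, uniformly in $F_*$.
\end{thm}

Since $\mu$ may put nearly all its mass at 0, even the most special hypersurfaces are close to non-special ones. For example:

\begin{thm} \label{thm3}
Fix $\epsilon > 0$, and let $d$ be sufficiently large. In any integral quaternary form of degree $d$ one can change at most a fraction $\epsilon$ of the coefficients, each by at most $3$, so that it cuts out a smooth surface with geometric Picard group $\Z \cdot \cO(1)$.
\end{thm}

Explicit examples in small degree \cite{vl,aa,as} are found by computing the characteristic polynomial of Frobenius on a reduction. In large degree that polynomial is out of reach, and we only bound the multiplicities of its roots. We then show that the Tate classes of the reduction, whatever they may be, fail to lift to almost all of the available equations. Obstructions to lifting have been used on individual varieties by Elsenhans and Jahnel \cite{ej} and by Costa and Sert\"oz \cite{cs}. Varying the lift while Frobenius stays fixed is the idea behind the work of Maulik and Poonen \cite{mp} and of Lawrence and Venkatesh \cite{lv}. Their lifts fill a $p$-adic ball, whereas we have only two values for each coefficient that moves.

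In \S\ref{sec:sing} we bound the singularities of the reduction, which occur with positive probability. In \S\ref{sec:count} we count points on average over $\F_{p^j}$, for $j$ nearly as large as $d^{m+1}$, and deduce that the relevant eigenspaces of Frobenius have dimension at most about $d^m$. In \S\ref{sec:jac} and \S\ref{sec:lift} we show that each eigenvector imposes more conditions than this on the lift. In \S\ref{sec:proofs} we compare the two numbers and prove the theorems. In \S\ref{sec:remarks} we say what the method does not give.

Theorem \ref{thm1} is an analogue of the irreducibility of random polynomials with bounded coefficients, proved by Bary-Soroker and Kozma \cite{bsk} for suitable intervals, and by Breuillard and Varj\'u \cite{bv} under the generalized Riemann hypothesis. For random hypersurfaces with coefficients $\pm1$, rational points and smoothness are studied in \cite{bs,os}. For Hodge generic algebraic points in a fixed family, see \cite{bbu}.

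\section{The singularities of the reduction}
\label{sec:sing}

We work in the setting of Theorem \ref{thm2}. A bar denotes reduction modulo $p$. The degree $d$ is always large, and implied constants never depend on $d$ or $F_*$. ``With high probability'' means with probability $1-o(1)$.

Fix $\varrho \in [1/p,1)$ bounding the atoms, and the absolute values of the non-trivial Fourier coefficients, of $\mu$ modulo $p$. Only $N+1$ coefficients of $F$ are not random, so
\begin{equation} \label{anti}
\text{$h$ independent linear equations on $\bar F$ hold with probability $O(\varrho^h)$.}
\end{equation}

At a closed point $x \in \bar Y$, put $f = F/x_i^d$, where $x_i$ is the first coordinate not vanishing at $x$. Write $\partial f$ for its partial derivatives in \'etale coordinates on $\cY$. Say that $F$ is \emph{$c$-mild} if every closed point $x$ at which $f$ and $\partial f$ vanish has degree at most $c$ and satisfies
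\[ \m_x^c \subset (f,\partial f) \quad\text{and}\quad \m_x^c \subset (p,\partial f) \qquad \text{in } \cO_{\cY,x}. \]
In that case $X$ is smooth, and $\bar X$ has isolated singularities.

\begin{prop} \label{mild}
For every $\epsilon>0$ there is a $c$ such that, for large $d$, the form $F$ is $c$-mild with probability at least $1-\epsilon$.
\end{prop}

\begin{proof}
We adapt Poonen's sieve \cite{poonen}. Cover $\bar Y$ by finitely many open sets, on each of which $r$ of the standard affine coordinates, say $z_1,\dotsc,z_r$, are \'etale coordinates. Sorting the monomials, write
\[ \bar f = f_0 + z_1 g_1^p + \dotsb + z_r g_r^p + g_0^p \]
with $f_0$ and the $g_i$ independent. Then $\partial_i \bar f = \partial_i f_0 + g_i^p$. Reveal $f_0,g_1,\dotsc,g_r$ in turn. The zero locus of the first $i-1$ derivatives has $O(d^r)$ components, by B\'ezout's theorem. On a positive-dimensional component some coordinate is non-constant, so by \eqref{anti} the next derivative vanishes on it with probability $O(\varrho^{d/p})$. With high probability we are left with $O(d^r)$ closed points. At one of degree $e$, the vanishing of $\bar f$ imposes at least $\min(e,d/p)$ conditions on $g_0$. So for a large constant $C$, with high probability there is no singular point of degree greater than $C\log d$.

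The coordinate points do not lie on $\bar X$. At any other closed point $x$, some affine coordinate $u$ is a unit. Let $R$ be a quotient of $\cO_{\cY,x}$ of order $p^\ell$, with $\ell = O(\log d)$, killed by a bounded power of $p$. The monomials of degree at most $\ell$ span $R$. Multiplying them by powers of $u$ gives $\gg d/\log d$ disjoint spanning sets of monomials with random coefficients. Hence every non-trivial additive character of $R$, evaluated at $f$, has expectation at most $\exp(-\Omega(d/\log d))$ in absolute value. So $f$ takes each value in $R$ with probability $(1+o(1))/|R|$.

In particular a point of degree $e \le C\log d$ is singular with probability $O(p^{-(r+1)e})$. There are $O(p^{re})$ such points, so we may discard all those of degree above a large constant.

At each of the finitely many remaining points, the two inclusions depend only on $f$ modulo $\m_x^{c+2}$, by Nakayama's lemma. So it suffices to show that a Haar random $f \in \widehat\cO_{\cY,x}$ almost surely satisfies them for some $c$. Adding $\sum z_i g_i^p$ with independent Haar random $g_i$, as above, we see that almost surely $(p,\partial f)$ has finite colength. Then $\widehat\cO_{\cY,x}/(\partial f)$ is finite over $\Z_p$, so $f$ has finitely many critical values in characteristic 0. By varying the constant term we see that almost surely none of them is 0.
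\end{proof}

From now on we fix $c$, allow implied constants to depend on it, and say \emph{mild} for $c$-mild. For mild $F$, let $\m \subset \cO_\cY$ be the ideal of the reduced singular locus of $\bar X$. Note that $p \in \m$, and that there are only finitely many possibilities for $\m$.

\section{Point counts and eigenvalues of Frobenius}
\label{sec:count}

Write $h_V$ for the Hilbert function of $V \subset \P^N$. The following is in the spirit of Chardin and Philippon \cite{cp}.

\begin{lem} \label{separate}
Let $B \subset \P^N$ be the zero set of some forms of degree $t$ over an algebraically closed field.
\begin{enumerate}
\item[(a)] If $x$ is an isolated point of $B$, then some form of degree $Nt$ vanishes on $B \setminus \{x\}$ but not at $x$.
\item[(b)] If $V$ is a reduced union of $k$-dimensional components of $B$, of degree $\delta$, then $h_V(j) \ge \delta\binom{j-Nt+k}{k}$ for $j \ge Nt$.
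\end{enumerate}
\end{lem}

\begin{proof}
(a) Work in an affine chart around $x$. Take $N$ general combinations $f_i$ of the forms, and let $R$ be the finite local algebra that they define at $x$. Write $f_i(z)-f_i(y) = \sum_j g_{ij}(z,y)(z_j-y_j)$, and put $\Delta = \det(g_{ij})$. By Cramer's rule, $\Delta(z,y)=0$ in $R$ for every common zero $y \ne x$. By Wiebe's lemma, $\Delta(z,x)$ generates the socle of $R$. Apply a linear form on $R$ that is non-zero on the socle. This gives a polynomial in $y$ of degree at most $N(t-1)$, which we homogenize to degree $Nt$.

(b) For $k=0$ this follows from (a). For $k>0$, induct, using $h_V(j)-h_V(j-1) \ge h_{V\cap H}(j)$ for a general hyperplane $H$.
\end{proof}

For the rest of this section put $t = \lfloor d/\log^2 d \rfloor$. A \emph{relation} on a finite set $Z \subset \P^N(\bar\F_p)$ is a linear relation among the evaluations, at the points of $Z$, of forms of degree $t$. We view a closed point as a Galois orbit. The next lemma says that relations are confined to a few subvarieties of dimension at most $m$.

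\begin{lem} \label{cb}
There are a constant $\epsilon_0>0$ and a function $w \ge 0$ on the closed points of $\P^N_{\F_p}$, with
\[ \sum_{\deg x = e} w(x) = O(p^{me}/e) \qquad \text{for all } e, \]
that have the following property. If $Z$ is a union of closed points of total degree at most $2\epsilon_0 t^{m+1}$, and some relation on $Z$ involves $x$, then $\varrho^{h_Z(t)/2} \le w(x)$.
\end{lem}

\begin{proof}
Let $K \ge 2N$ be a large constant. For $1 \le i \le m+1$, put $t_i = \lfloor t/K^i \rfloor$, and let $B_i$ be the zero set of the forms of degree $t_i$ that vanish on $Z$. Thus $B_i \subset B_{i+1}$. Since $h_{B_i}(t_i) \le |Z|$, each $B_i$ has dimension at most $m$ once $\epsilon_0$ is small in terms of $K$. By Lemma \ref{separate}(a), $x$ is not isolated in any $B_i$. So for some $i \le m$, the sets $B_i$ and $B_{i+1}$ have the same dimension $k \in [1,m]$ at $x$, and they share an $\F_p$-irreducible component $V \ni x$ of that dimension. Put $s = t_{i+1}$ and $\delta = \deg V$. Then Lemma \ref{separate}(b) gives
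\begin{equation} \label{weight}
h_Z(t) \ge h_V(t_i) \ge \delta (Ks/2)^k/k!.
\end{equation}

We claim that for given $i,k,\delta$ there are at most $\exp(O(\delta s^k))$ such $V$, with a constant independent of $K$. A $k$-dimensional variety of degree $\delta'$ spans a projective space of dimension less than $\delta'+k$. Applying this to the Veronese images of the geometric components of $V$, we get $h_V(s) \le (k+1)\delta s^k$. Also $\delta \le s^N$. So by the explicit Lang--Weil estimate \cite{cm} there is a power $Q = \exp(O(\delta s^k))$ of $p$, with $Q > 4\delta s\,p^{h_V(s)}$, such that a geometric component of $V$ is defined over $\F_Q$ and has at least $Q^k/2$ points there.

A form of degree $s$ over $\F_p$ that does not vanish on $V$ vanishes at no more than $2\delta s\,Q^{k-1}$ of these points, and there are fewer than $p^{h_V(s)}$ such forms modulo $I_V$. So there is a point $z \in V(\F_Q)$ at which none of them vanishes. This point determines $(I_V)_s$, and $V$ is one of the $O(s^N)$ components of the zero set of $(I_V)_s$. There are $O(Q^N)$ choices of $z$, which proves the claim.

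Let $w(x)$ be the sum of $\varrho^{\delta(Ks/2)^k/(2\,k!)}$ over all such pairs $(i,V)$ with $x \in V$. Each $V$ has $O(\delta p^{me}/e)$ closed points of degree $e$. For large $K$, the lemma now follows from \eqref{weight} and the claim.
\end{proof}

\begin{prop} \label{variance}
Put $j_0 = \lfloor \epsilon_0 t^{m+1} \rfloor$. For $q=p^j$ with $j \le j_0$ we have
\[ \E\,\bigl|\#\bar X(\F_q) - q^{-1}\#\bar Y(\F_q)\bigr| = O(\sqrt j\,q^m \log d). \]
\end{prop}

\begin{proof}
It is enough to count inside one positive-dimensional orbit of the coordinate torus. Fix $e \le j_0$, and let $x,y$ run over the closed points of $\bar Y$ of degree $e$ in that orbit. Let $\zeta_x$ be the indicator of $\bar F(x)=0$, minus $p^{-e}$. We will show that
\begin{equation} \label{closed}
\E\,\Bigl|\sum_x \zeta_x\Bigr| = O(e^{-1/2}p^{me}\log d).
\end{equation}
The proposition follows on multiplying by $e$ and summing over $e \mid j$, since the main terms for $e<j$ contribute $O(p^{nj/2}) = O(q^m)$.

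Call a point or a pair of points \emph{bad} if it carries a non-zero relation, and \emph{good} otherwise. By \eqref{anti} and Lemma \ref{cb}, a bad point has $\E|\zeta_x| = O(w(x))$, so we may drop the bad points. If two distinct good points form a bad pair, then the relation involves both, and
\[ \E|\zeta_x\zeta_y| = O(\varrho^{h_{x\cup y}(t)}) = O(w(x)w(y)). \]
These pairs contribute $O(p^{ne}/e^2)$ to the second moment.

For a good pair, expand $\zeta_x$ and $\zeta_y$ in additive characters. Use affine coordinates on the orbit, and choose a geometric point in each closed point. Then
\[ |\E\,\zeta_x\zeta_y| \ll p^{-2e} \sum_{u,u' \in \F_{p^e}^\times} \varrho^{|s|}, \qquad s(\alpha) = \tr_{\F_{p^e}/\F_p}(u x^\alpha + u' y^\alpha), \]
where $|s|$ is the number of exponents $\alpha$ of degree at most $d$ with $s(\alpha) \ne 0$. Sum this over all good pairs. There are $O(p^{(2r+2)e})$ quadruples $(x,y,u,u')$, so for a large constant $C$, those with $|s| \ge Ce$ contribute $O(1)$.

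Suppose that $|s|<Ce$. The simplex of exponents contains $\asymp \log^2 d$ disjoint translates of the simplex of degree $2t+1$, and on one of them $s$ has $O(e/\log^2 d)$ non-zero values. There are $O(p^e\log^2 d)$ possibilities for this translate together with the restriction of $s$ to it.

These data determine the quadruple, up to interchanging $x$ and $y$. Indeed, the restriction is a combination, with non-zero coefficients, of the evaluations in degree $2t+1$ at the points of $Z = x \cup y$. Suppose that another good pair $Z'$ gives the same combination, and that $z \in Z \setminus Z'$. Some form of degree $t$ separates $z$ from the rest of $Z$, and some form of degree $t+1$ separates it from $Z'$, because $I_{Z'}$ is $(t+1)$-regular. Their product gives a contradiction. So $Z=Z'$, and then the coefficients agree as well.

Hence the good pairs contribute $O(\log^2 d)$. The same argument with one point gives $\sum_{x \text{ good}} |\E\,\zeta_x| = O(\log^2 d)$, so the diagonal terms contribute $O(p^{ne}/e + \log^2 d)$. Now \eqref{closed} follows from the Cauchy--Schwarz inequality.
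\end{proof}

\begin{prop} \label{mult}
With high probability, if $F$ is mild then
\[ \dim H^n_\rig(\bar X) = b_n(X)-O(1), \]
and each eigenvalue of Frobenius on this space of absolute value $p^m$ has multiplicity at most
\[ D := d^m \log^{n+3} d. \]
\end{prop}

\begin{proof}
We first reduce to $\ell$-adic cohomology, using the basic properties of rigid cohomology in \cite{berthelot}. The following three statements hold in both theories.
\begin{itemize}
\item For $i<n$ we have $H^i(\bar X) = H^i(\bar Y)$, since the complement is smooth and affine.
\item The group $H^n(\bar X)$ has weights at most $n$; see \cite{kedlaya} for the rigid case.
\item For $i>n$, the group $H^i(\bar X)$ is pure of weight $i$. Indeed, it is a quotient of $H^{i-2}(Z)(-1)$ for a smooth ample divisor $Z$ that avoids the singular points, because the cohomology of an affine variety vanishes above its dimension. For the rigid case of this vanishing see \cite[Thm.~3.2.1]{baudin}.
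\end{itemize}
Comparing the parts of weight at most $n$ in the zeta function of $\bar X$, and using \cite{km} for $\bar Y$, we find that the two characteristic polynomials on $H^n(\bar X)$ agree.

Over $\bar\F_p$, put $\bar X$ in a pencil $\bar F = sG$, where $G/x_i^d \equiv 1$ to high order at each singular point. By mildness the Milnor numbers of this pencil along $\bar X$ are $O(1)$. By Deligne's Milnor formula \cite{deligne}, the vanishing cycles have total dimension $O(1)$; they lie in degree $n$. This gives the first assertion. It also shows that the Gysin map $H^i(\bar X) \to H^{i+2}(\bar Y)(1)$ is bijective for $i>n+1$, and surjective for $i=n+1$ with a kernel $W$ of dimension $O(1)$. Therefore, with $\Phi$ denoting Frobenius,
\[ \#\bar X(\F_q) - q^{-1}\#\bar Y(\F_q) = \tr(\Phi^j \mid H^n(\bar X)) - \tr(\Phi^j \mid W) + O(q^m). \]
Let $\epsilon_j$ be the left-hand side divided by $q^m$. By Proposition \ref{variance} and Markov's inequality, with high probability
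\[ \textstyle\sum_{j \le j_0} |\epsilon_j| \le j_0^{3/2}\log^2 d. \]

This forces $W=0$. Otherwise Dirichlet's box principle gives a positive multiple $j=O(d)$ of $d$ for which $|\tr(\Phi^j \mid W)| \ge q^{m+1/2}/2$. Since $b_n(X) = O(d^{n+1})$, the number $\epsilon_j$ would be exponentially large in $d$.

Finally we use Fej\'er's kernel, as in Brumer's bound for ranks \cite{brumer}. The function $1 + 2\operatorname{Re}\sum_{0<j<j_0}(1-j/j_0)z^j$ is non-negative for $|z| \le 1$, and equals $j_0$ at $z=1$. Given $\lambda$ of absolute value $p^m$, sum it over $z = \lambda'/\lambda$, where $\lambda'$ runs through the eigenvalues on $H^n(\bar X)$. We find that the multiplicity of $\lambda$ is
\[ O\bigl(d^{n+1}/j_0 + j_0^{1/2}\log^2 d\bigr) = O(d^m\log^{n+2} d). \qedhere \]
\end{proof}

\section{Functionals on the Jacobian ring}
\label{sec:jac}

Fix homogeneous derivations $\delta_1,\dotsc,\delta_g$ of $\Z_p[x_0,\dotsc,x_N]$ that are tangent to the punctured cone over $\cY$ and generate its tangent sheaf. Put $F_0=F$ and $F_i = \delta_i F$. These forms have degree $d+O(1)$. Let $J$ be the ideal that they generate, and $\cJ = J\cO_\cY$. Locally $\cJ = (f,\partial f)$, so $\m^c \subset \cJ$ if $F$ is mild. Let $K_\bullet$ be the Koszul complex of $F_0,\dotsc,F_g$.

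\begin{lem} \label{koszul}
Let $F$ be mild, and let $\cG$ be a coherent sheaf on $\cY$ or on $\bar Y_{\bar\F_p}$. Let $B_i$ be the image of $K_{i+1}\otimes\cG \to K_i\otimes\cG$. Suppose that for some $s \ge 1$ we have $H^s(B_s)=0$, and $H^i(K_{i+1}\otimes\cG)=0$ for $0<i<s$. Then $H^0(K_1\otimes\cG) \to H^0(\cJ\cG)$ is surjective.
\end{lem}

\begin{proof}
Let $Z_i \supset B_i$ be the sheaf of cycles. The quotient has finite support, so $H^i(B_i)$ surjects onto $H^i(Z_i)$ for $i>0$. The sequences $0 \to Z_{i+1} \to K_{i+1}\otimes\cG \to B_i \to 0$ now give $H^1(Z_1)=0$, by descending induction.
\end{proof}

In the rest of this section we work over $\bar\F_p$, with $S = \bar\F_p[x_0,\dotsc,x_N]$.

\begin{lem} \label{nofield}
With high probability, no standard affine chart of $\P^N$ contains a point $P$, a smooth curve germ through $P$ cut out transversally by $N-1$ polynomials, and a polynomial vector field $b$ with $b(P) \ne 0$, such that all these polynomials have degree at most $d^{1/(2N)}$ and $b(\bar f)$ vanishes on the germ.
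\end{lem}

\begin{proof}
Fix the chart, and fix indices $i,j$ such that $b_i(P)=1$ and $s = z_j - z_j(P)$ is a parameter on the germ. After translating and recombining, the equations of the germ read $y = \phi(s,y)$, where $\phi$ has no constant terms and no terms linear in $y$ alone. The data $(P,\phi,b)$ depend on $O(\sqrt d)$ parameters.

Write $\bar f = f_0 + z_i G(z_j)$, where the second summand collects the monomials $z_i z_j^{pk}$, and condition on $f_0$. Since $G'=0$, the vanishing of $b(\bar f)$ means that $G = -b(f_0)/b_i$ on the germ. Expanding to order $d$ in $s$, we see that the coefficient vector of $G$ lies in the image of a fixed polynomial map, of degree $d^{O(1)}$, in the parameters.

Let $\Sigma$ be the set of $\F_p$-rational vectors in that image. Every function on $\Sigma$ is given by a polynomial of degree $O(d)$, which pulls back to a polynomial of degree $d^{O(1)}$ in the parameters. Hence $|\Sigma| \le d^{O(\sqrt d)}$. Each element of $\Sigma$ occurs with probability $O(\varrho^{d/p})$.
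\end{proof}

A linear functional $\theta$ on $S_\sigma$ defines a Gorenstein algebra $S/\Ann\theta$, whose Hilbert function $h_\theta$ satisfies $h_\theta(j) = h_\theta(\sigma-j)$. Such algebras are a familiar tool for Noether--Lefschetz loci over $\C$; see \cite{otwinowska}. Call $\theta$ \emph{global} if it kills $I_{\bar Y} + J$ but does not kill $H^0(\m^c(\sigma))$. This excludes functionals concentrated at the singular points.

\begin{prop} \label{rank}
Fix $A>0$, and put $t = \lfloor d/(m+3) \rfloor$. With high probability, if $F$ is mild then every global functional $\theta$ of degree $\sigma \ge (m+1)d-\log d$ has
\[ h_\theta(t) \ge d^m\log^A d. \]
\end{prop}

\begin{proof}
Suppose that $\theta$ is a counterexample; we will contradict Lemma \ref{nofield}. Write $\Lambda$ for any quantity bounded by a fixed power of $\log d$, and $u\theta$ for the functional $\theta(u\,\cdot\,)$. Multiplying by suitable linear forms, we may assume that $\sigma \le (m+1)d$.

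\emph{Step 1. Let $\theta'$ be global of degree $\sigma' \ge (m+1)d-\Lambda$, and let $t-\Lambda \le t' \le t$. Then the zero set of $(\Ann\theta')_{t'}$ has dimension at least $m$.}

If not, then $m+2$ of these forms cut out a subscheme $W \subset \bar Y$ of dimension $m-1$. For $j \ge (m+2)t+O(1)$, its Koszul resolution shows that $\cO_W(j)$ has no higher cohomology, and that $H^0(\cO_W(j))$ is the quotient of $S_j$ by $I_{\bar Y}$ and those forms. So $\theta'$ factors through $H^0(\cO_W(\sigma'))$. Since $\sigma'-md \ge d-\Lambda$, Lemma \ref{koszul} applies to $\cO_W(\sigma')$ with $s=m$. It shows that $J$ fills up $H^0(\cJ\cO_W(\sigma'))$. Then $\theta'$ kills $H^0(\m^c(\sigma'))$, a contradiction.

\emph{Step 2. Some global functional of degree at least $(m+1)d-\Lambda$ kills the ideal of an integral $m$-dimensional variety $Z \subset \bar Y$ of degree at most $\Lambda$.}

Start with $(\theta',t') = (\theta,t)$. Since $h_{\theta'}(t') < d^m\log^A d$, the zero set in Step 1 has dimension exactly $m$. Let $Z$ be a component of that dimension. Projecting it birationally onto a hypersurface gives $h_Z(t') \gg \min(\deg Z,t')\,d^m$, so $\deg Z = O(\log^A d)$. The regularity of an integral $m$-dimensional variety is at most a fixed power of its degree, up to a constant \cite[Thm.~0.2]{hoa}. So $I_Z$ is $\Lambda$-regular.

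If $u\theta'$ is global for a generator $u$ of $I_Z$, replace $(\theta',t')$ by $(u\theta',\,t'-\deg u)$ and repeat. This lowers $h_{\theta'}(t')$ by at least $h_Z(t') \gg d^m$. So the process stops after $O(\log^A d)$ steps, having lowered the degrees by at most $\Lambda$.

When it stops, $u\theta'$ kills the sections of $\m^c$ for all generators $u$ of $I_Z$. Interpolation at the singular points gives $H^0(\m^c(\sigma')) \subset J + H^0(\m^{2c}(\sigma'))$, so $\theta'$ does not kill $H^0(\m^{2c}(\sigma'))$. Hence $h\theta'$ is global for some section $h$ of $\m^c$ of bounded degree. This functional kills $I_Z$.

\emph{Step 3. The vector field.}

Let $\sigma'$ now be the degree of the functional from Step 2. Its existence shows that the conclusion of Lemma \ref{koszul} fails for $\cG = \cO_Z(\sigma')$. By regularity $H^i(K_{i+1}\otimes\cG)=0$ for $0<i<m$, so $H^m(B_m) \ne 0$. Serre duality gives a non-zero map $B_m \to \omega_Z$. Moreover $\omega_Z$ embeds in $\cO_Z(\Lambda)$, because $Z$ is a generically reduced component of a complete intersection of forms of degree at most $\Lambda$. Thus we have a non-zero map
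\[ K_{m+1}\otimes\cO_Z(\sigma') \to \cO_Z(\Lambda) \]
that kills the image of $K_{m+2}$. After enlarging $\Lambda$, its components are given by forms $a_T$ of degree at most $\Lambda$, indexed by the $(m+1)$-element subsets $T \subset \{0,\dotsc,g\}$. Choose $T$ with $a_T \ne 0$ on $Z$. For each $i \notin T$ we get
\[ a_T F_i + \sum_{j\in T} \pm\, a_{T\cup\{i\}\setminus\{j\}} F_j = 0 \qquad \text{on } Z. \]

These $g-m$ syzygies are independent at the generic point of $Z$. There the $g+1$ operators $1,\delta_1,\dotsc,\delta_g$ span the $(r+1)$-dimensional space of first-order differential operators on $\cO_{\bar Y}(d)$. So the syzygies yield at least $r-m \ge 2$ independent operators that send $\bar F$ to zero along $Z$. In an affine chart, eliminate the term of order zero between two of them. This leaves a polynomial vector field $b$ of degree at most $\Lambda$, not identically zero on $Z$, with $b(\bar f)=0$ on $Z$. Cutting $Z$ by $m-1$ hyperplanes through a general point gives a germ forbidden by Lemma \ref{nofield}.
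\end{proof}

\section{Moving the lift}
\label{sec:lift}

Let $F$ be mild, and let $U = \cY \setminus \{F=0\}$, which is smooth and affine. Let $H_F \subset H^n_\dR(X_{\Q_p})$ be the vanishing cohomology, on which the cup product $\langle\ ,\ \rangle$ is non-degenerate. By Griffiths' theory \cite{griffiths}, it is spanned by the classes
\[ \Res(A/F^k) \in \Fil^{n+1-k}, \qquad A \in H^0(\omega(kd)), \]
where $\omega$ is the relative canonical bundle of $\cY$. View $A$ as a top form on the cone. Since Lie derivatives of top forms are exact, we have
\begin{equation} \label{reduce}
\Res\frac{A\,\delta_i F}{F^{k+1}} = \frac1k \Res\frac{L_{\delta_i}A}{F^k}
\end{equation}
for $A$ of the appropriate degree.

Let $H$ be the cokernel of $H^r_\rig(\bar Y) \to H^r_\rig(\bar U)$. It depends only on $\bar F$. It is a subspace, of codimension $O(1)$, of the cohomology with supports
\[ H^{r+1}_{\rig,\bar X}(\bar Y) \cong H^n_\rig(\bar X)^\vee(-r). \]
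Regarding algebraic forms on $U$ as overconvergent ones gives a map $\iota_F \colon H_F \to H$.

\begin{prop} \label{eigen}
The map $\iota_F$ is surjective. If $X$ is special, then there is a non-zero $\eta \in \Fil^m H_F \otimes \bar\Q_p$ with $\Phi\,\iota_F(\eta) = \lambda\,\iota_F(\eta)$, where $\lambda/p^{m+1}$ is a root of unity.
\end{prop}

\begin{proof}
Algebraic forms are dense among overconvergent ones, and $H^r_\rig(\bar U)$ is finite-dimensional and Hausdorff in its natural topology \cite{gk}. This gives surjectivity.

The map $\iota_F$ is the restriction of the specialization map from $H^n_\dR(X) = H^{r+1}_{\dR,X}(Y)$ to $H^{r+1}_{\rig,\bar X}(\bar Y)$. Specialization takes the class of a cycle to the class of its reduction \cite[\S1]{ccm}. The semilinear Frobenius multiplies the latter class by $p^{m+1}$ \cite{petrequin}, so the linear operator $\Phi/p^{m+1}$ acts on it by Galois conjugation. Hence the specialized classes of all cycles on $X_{\bar\Q_p}$ span a $\Phi$-stable subspace, on which $\Phi/p^{m+1}$ has finite order.

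By hard Lefschetz, the images of $H^n(Y)$ and $H^n(\bar Y)$ are complements to $H_F$ and $H$. The resulting projections commute with specialization, with $\Fil$, and with $\Phi$. If $X$ is special, the projections of the cycle classes span a non-zero subspace of $\Fil^m H_F\otimes\bar\Q_p$. Either $\iota_F$ kills a non-zero vector in it, or its image contains an eigenvector.
\end{proof}

Let $\xi$ be a linear functional on $H_F\otimes\bar\Q_p$. Put $\xi_k(A) = \xi(\Res(A/F^k))$, and let $|\xi_k|_a$ be the maximum of the $p$-adic absolute value of $\xi_k$ on $H^0(\m^a\omega(kd))$. Put $c'=c+1$.

\begin{lem} \label{estimates}
Let $k \ge 1$ and $0 \le a \le kc'$. Then
\begin{align}
|\xi_{k+1}|_{a+c'} &\le |1/k|\,|\xi_k|_a && \text{if } k>r, \label{high} \\
|\xi_{k+1}|_{a+c'} &\le \max\bigl(|\xi_k|_a,\ |\xi_{k+1}|_{rc'+c}\bigr) && \text{if } k \le r. \label{low}
\end{align}
\end{lem}

\begin{proof}
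Let $A$ be a section of $\m^{a+c'}\omega((k+1)d)$. This sheaf is contained in $\cJ\cG$, where $\cG = \m^{a+1}\omega((k+1)d)$.

If $k>r$, then Lemma \ref{koszul} applies with $s=r+1$. Indeed, the required $H^i$ with $i\ge2$ vanish by Serre's theorem, since all the twists are at least $d-O(1)$. The required $H^1$ vanishes because sections of degree $O(a+1)$ already interpolate modulo $\m^{a+1}$, while the twist is at least $(k-1)d-O(1)$. So $A = \sum A_i F_i$ with global sections $A_i$ of twists of $\m^{a+1}\omega$. A Lie derivative lowers the power of $\m$ by at most one, so \eqref{reduce} gives \eqref{high}.

If $k \le r$, then interpolation gives such an expression modulo $\m^{rc'+c}$. Since $k$ is prime to $p$, this gives \eqref{low}.
\end{proof}

Put $s_k = |p^k|\,|\xi_{k+1}|_{kc'}$ for $k\ge0$. By \eqref{high} we have $s_k \le |p^{k-r}/k!|\,s_r$ for $k>r$. As $p \ge r+2$, the valuation of $k!$ is at most $(k-1)/(r+1)$. Thus, for $\xi \ne 0$,
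\begin{equation} \label{decay}
s_k \to 0, \qquad\text{and}\qquad s_k < \max(s_0,\dotsc,s_r) \quad\text{for } k>r.
\end{equation}

\begin{prop} \label{transport}
Let $F$ and $F' = F-pv$ be mild, where $v$ restricts to a section of $\m^{c'}(d)$. Then the formula
\[ \tau\Bigl(\Res\frac{A}{F'^{\,k+1}}\Bigr) = \sum_{j\ge0}\binom{k+j}{j}p^j \Res\frac{Av^j}{F^{k+j+1}} \]
defines an isometry $\tau\colon H_{F'} \to H_F$ with $\iota_F\circ\tau = \iota_{F'}$.
\end{prop}

\begin{proof}
Since $p^{kc'}Av^j$ lies in $\m^{(k+j)c'}$, the series converges by \eqref{decay}. It is the value at $z=1$ of the Taylor series of $\Res(A/(F-zpv)^{k+1})$, written in a horizontal frame for the Gauss--Manin connection. The cup product of two such sections is a rational function of $z$, regular at 0 and 1, whose Taylor series is the cup product of their Taylor series. That series converges at $z=1$, and clearing denominators shows that its sum is the value of the function there.

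So the formula preserves cup products of representatives. The spaces $H_{F'}$ and $H_F$ are non-degenerate and of the same dimension, so $\tau$ is well defined and bijective. Finally, $F$ and $F'$ define the same algebra of overconvergent functions, and in it the series of forms converges to $A/F'^{\,k+1}$.
\end{proof}

Fix a finite set of generating sections $h$ of $\m^{rc'}\omega(e_0)$, for some $e_0=O(1)$. Given $h$ and $\xi$, define functionals on forms of degree $(k+1)d-e_0$ by
\[ \theta_k(A) = p^k\xi_{k+1}(hA). \]
Let $\theta'_k$ be defined in the same way from $F'$ and $\xi' = \xi\circ\tau$. The next proposition turns an algebraic class into polynomial equations on $\bar v$.

\begin{prop} \label{equation}
In the situation of Proposition \ref{transport}, let $\xi = \langle\eta,\cdot\rangle$ with $0 \ne \eta \in \Fil^m H_F\otimes\bar\Q_p$. After rescaling $\eta$, there are $\kappa \in [m,r]$ and $h$ such that $\theta'_0,\dotsc,\theta'_\kappa$ are integral, $\bar\theta'_\kappa$ is global, and, with $e = \kappa-m+1$,
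\begin{equation} \label{main}
\sum_{j=0}^{e} (-1)^j\binom{m-1+j}{j}\,\bar\theta'_{m-1+j}(A\bar v^j) = 0 \qquad\text{for all } A \in S_{md-e_0}.
\end{equation}
\end{prop}

\begin{proof}
Since $\eta$ is orthogonal to $\Fil^{m+1}$, we have $\xi_k=0$ for $k \le m$. Scale $\eta$ so that $\max s_k = 1$, and let $\kappa$ be the largest index with $s_\kappa=1$. Then $m \le \kappa \le r$, by \eqref{decay}.

As $|p|\,s_{\kappa-1}<1$, the inequality \eqref{low} gives $|p^\kappa|\,|\xi_{\kappa+1}|_{rc'+c} = 1$. So for some $h$, the functional $\theta_\kappa$ takes a unit value on a section of $\m^c$. By \eqref{reduce}, its values on $J$ have absolute value at most $|p|\,s_{\kappa-1}$. Thus $\bar\theta_\kappa$ is global.

For $k \le \kappa$ we have
\[ \theta'_k(A) = \sum_{j\ge0}\binom{k+j}{j}\theta_{k+j}(Av^j). \]
For integral $A$, the $j$th term has absolute value at most $s_{k+j}$. So $\theta'_k$ is integral, and only the terms with $k+j \le \kappa$ survive reduction. In particular $\bar\theta'_\kappa = \bar\theta_\kappa$. The resulting finite triangular system is inverted by changing $\bar v$ to $-\bar v$, and then \eqref{main} is the statement that $\bar\theta_{m-1}=0$.
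\end{proof}

\section{Counting the special lifts}
\label{sec:proofs}

A \emph{box} is a set of exponent vectors $\alpha$ of degree $d$, obtained by letting $N$ of the entries range over intervals. A \emph{run} is a set of $r$ consecutive points in the direction of its longest side.

\begin{lem} \label{box}
Let $1 \le e \le r$, and let $\theta$ be a functional of degree $(e+m)d-e_0$ with
\[ h_\theta(\lfloor d/(m+3)\rfloor) \ge d^m\log^{n+N+4} d. \]
Then there is a box $\cA$ with $|\cA| \gg D\log^2 d$ such that the monomials $x^\beta$, for $\beta$ in the $e$-fold sumset of $\cA$, are linearly independent in $S/\Ann\theta$.
\end{lem}

\begin{proof}
Fix a monomial order. By the symmetry of $h_\theta$, the ideal $\Ann\theta$ has at least $d^m\log^{n+N+4} d$ standard monomials $x^\gamma$ in a single degree $|\gamma| \in [(e+\frac12)d,\,(e+m)d]$. The number of $N$-tuples of positive integers with product at most $T$ is $O(T\log^{N-1}T)$. So for one of these monomials, after renumbering so that $\gamma_0$ is largest,
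\[ \textstyle\prod_{i\ge1}(\gamma_i+1) \gg d^m\log^{n+5} d = D\log^2 d. \]
Put $\rho = d/|\gamma|$, and let $\cA$ be the box given by $0 \le \alpha_i - \lfloor\rho\gamma_i\rfloor \le \epsilon_1\gamma_i$ for $i \ge 1$. Both $\rho$ and $1-e\rho$ are bounded below. So if $\epsilon_1$ is a small constant, then $0 \le e\alpha \le \gamma$ entrywise for all $\alpha \in \cA$. Hence the monomials $x^\beta$ divide $x^\gamma$, and they are standard too.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}} \

Write $\mu$ as a mixture of the uniform measure on $\{a,a'\}$, with positive weight, and some other measure. Call an exponent \emph{free} if its coefficient is drawn from the first part. Condition on the set of free exponents and on all the other coefficients. Then $\bar F$ is determined, and $F$ is uniformly distributed on a cube with one binary coordinate for each free exponent.

With high probability, $\bar F$ satisfies the conditions that give Proposition \ref{mult}, and Proposition \ref{rank} with $A=n+N+4$. There are only $d^{O(1)}$ boxes, so by Chernoff's bound we may also assume that every box $\cA$ with $|\cA| \ge d$ contains $\gg |\cA|$ disjoint runs of free exponents. By Proposition \ref{mild}, it suffices to show that under these assumptions the mild special forms make up a fraction $o(1)$ of the cube.

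\emph{Fixing the discrete data.} Divide the cube into $O(1)$ classes, by requiring $(F-F')/p$ to restrict to a section of $\m^{c'}(d)$. Consider a class that contains a mild form, fix one such form $F'$, and write the others as $F = F'+pv$. Each free coordinate $\bar v_\alpha$ takes values in $\{0,u_\alpha\}$ for some $u_\alpha \ne 0$, and the other coordinates vanish.

A mild special $F$ in this class gives $\eta$ and $\lambda$ by Proposition \ref{eigen}, then $\kappa$ and $h$ by Proposition \ref{equation}, and then a box $\cA$ by Proposition \ref{rank} and Lemma \ref{box} applied to $\bar\theta'_\kappa$. There are $d^{O(1)}$ possibilities for $(\lambda,\kappa,h,\cA)$, if we take $\lambda = p^{m+1}$ when $\iota_F(\eta)=0$. Fix one of them.

The vector $\tau^{-1}\eta$ lies in the preimage under $\iota_{F'}$ of the $\lambda$-eigenspace. This space does not depend on $F$, and by Propositions \ref{mult} and \ref{eigen} it has dimension $O(D)$. The tuple $(\theta'_{m-1},\dotsc,\theta'_\kappa)$ depends linearly on $\tau^{-1}\eta$. Reducing the integral vectors of a linear space preserves its dimension, so
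\[ y = (\bar\theta'_{m-1},\dotsc,\bar\theta'_\kappa) \]
lies in a fixed $\bar\F_p$-vector space $V$ of dimension $O(D)$.

Let $\cA'$ be the set of free exponents in $\cA$. Fix the coordinates of $\bar v$ outside $\cA'$, and write $w = \sum_{\alpha\in\cA'} w_\alpha x^\alpha$ for the remaining part. Let $\cB$ be the set of $w$ that arise from mild special forms with all these data, and choose a corresponding $y(w) \in V$ for each. We must bound $|\cB|$.

\emph{Solving for the top terms.} The binomial coefficient with $j=e$ in \eqref{main} is non-zero, since $\kappa<p$. So that equation expresses $\bar\theta'_\kappa(Aw^e)$ as a polynomial that is linear in $y$ and has degree less than $e$ in $w$.

Let $\beta$ run over the $e$-fold sumset of $\cA'$, which has $R=d^{O(1)}$ elements. By the choice of $\cA$, for general forms $A_1,\dotsc,A_R$ the determinant of $\bigl(\bar\theta'_\kappa(A_ix^\beta)\bigr)$ is non-zero at all of the finitely many points $y(w)$. Rescale each $y(w)$ to make it 1. Now apply Cramer's rule, and use $w_\alpha^2 = u_\alpha w_\alpha$. For each $\beta$ we get an identity on $\cB$,
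\begin{equation} \label{rewrite}
e! \sum_T w^T = \ell_\beta(y(w),w).
\end{equation}
Here $T$ runs over the $e$-element subsets of $\cA'$ with sum $\beta$, and $w^T = \prod_{\alpha\in T}w_\alpha$. The polynomial $\ell_\beta$ has degree at most $R$ in $y$ and less than $e$ in $w$. Note that $e!\ne0$.

\emph{Counting monomials.} We finish with a version, with parameters, of the footprint bound of coding theory \cite{gh}. Give $\alpha$ the weight $\sum\alpha_i^2$, perturbed slightly so that distinct subsets of $\cA'$ have distinct total weights. Suppose that $\beta$ is the sum of the first $e$ points of a free run. Then the subset $T_\beta$ of least weight in \eqref{rewrite} lies within bounded distance of that run, because it minimizes $\sum_{\alpha\in T}\|\alpha-\beta/e\|^2$. So we can choose $\gg|\cA|$ values of $\beta$ for which the sets $T_\beta$ are disjoint.

Every function on $\cB$ is a combination of squarefree monomials in $w$. If such a monomial is divisible by a chosen $w^{T_\beta}$, then \eqref{rewrite} rewrites it in terms of two kinds of monomials. The first kind have the same degree, larger weight, and constant coefficients. The second kind have lower degree, and coefficients of degree at most $R$ in $y$. So this rewriting terminates. It shows that the functions on $\cB$ are spanned by the products $P(y(w))\,w^T$, where $P$ is a monomial of degree at most $R|\cA|$ and $T$ contains none of the chosen $T_\beta$. Counting these products, we get
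\begin{align*}
\frac{|\cB|}{2^{|\cA'|}} &\le (R|\cA|+1)^{\dim V}\,(1-2^{-e})^{\Omega(|\cA|)} \\
&\le \exp\bigl(O(D\log d) - \Omega(D\log^2 d)\bigr).
\end{align*}
This is still $o(1)$ after summing over the $d^{O(1)}$ choices of discrete data. \qed

\subsection{Proof of Theorem \ref{thm1}} \

By Bertrand's postulate there is a prime $p$ with $n+1<p\le 2n+1$. Our set contains $a$, $a+p$ and $a+1$ for some $a$. Apply Theorem \ref{thm2} with $Y = \P^{n+1}$ and $F_* = \sum x_i^d$. \qed

\subsection{Proof of Theorem \ref{thm3}} \

Change the coefficients of the four pure powers by at most 1, to make them prime to 5. Apply Theorem \ref{thm2} with $Y=\P^3$, $p=5$, and
\[ \mu(3) = \mu(-2) = \epsilon/4, \qquad \mu(0) = 1-\epsilon/2, \]
where we may assume $\epsilon<1$. By the law of large numbers, with high probability fewer than a fraction $\epsilon$ of the coefficients have changed. \qed

\section{Scope and limitations}
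\label{sec:remarks}

\begin{itemize}
\setlength \itemsep {4pt}
\item The theorems are asymptotic in $d$, and we have not made the threshold explicit. They say nothing new about cubic fourfolds or their rationality. On a cubic fourfold a class imposes only one condition on the lift, and a computation such as that of \cite{aa} is still needed.

\item For $n\ge4$ we exclude algebraic classes, not Hodge classes. The two agree for $n=2$, and in general under the Hodge conjecture.

\item Some condition on the pure powers is necessary. If all coefficients are random and may vanish, then with positive probability the hypersurface is singular at a coordinate point.

\item Our hypothesis on $\mu$ requires at least three values: we need randomness modulo $p$ in \S\S\ref{sec:sing}--\ref{sec:jac}, and further randomness modulo $p^2$ in \S\ref{sec:proofs}. We expect Theorem \ref{thm1} to hold for coefficients in $\{0,1\}$ or $\{\pm1\}$, but this argument does not prove it.
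\end{itemize}

\end{document}
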